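\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\sca}[1]{\langle#1\rangle}
\newcommand{\Wc}{\overline{\mathcal{W}}}
\newcommand{\Cqc}{\mathcal{C}_{\rm qc}}
\DeclareMathOperator{\Sep}{Sep}

\begin{document}

\title{Modular spectra, wirings and irreducible dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, for every $D\geq 2$, a bipartite quantum correlation of local
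dimension $D$ that lies at a positive distance from all wirings of correlations
of smaller local dimension. The distance does not depend on the number of
systems wired together, and shared randomness and correlations of maximally
entangled states of any dimension may be used freely. This gives robust, fully
device-independent witnesses of irreducible dimension in every dimension, and
settles a problem left open by Cong, Cai, Bancal and Scarani. We further show
that quantum non-locality has no unit, even for approximate simulation: no Bell
scenario generates all quantum correlations, and a finite family of commuting
operator correlations can approximately simulate only finitely many of the
optimal correlations for the tilted CHSH inequalities. The obstruction is the
spectrum of the modular operator. We prove that the modular frequencies
certified by the target correlation must all be present in a single one of the
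systems used to simulate it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s_intro}

A bipartite correlation can be regarded as a box, into which each of two
parties feeds an input and from which each receives an output. Parties who hold
several boxes can \emph{wire} them: each of them uses the boxes one after
another, choosing the next box and its input in view of the outputs already
seen \cite{Allcock, Lang}. For a family $\cl F$ of boxes, write $\cl W(\cl F)$
for the class of boxes obtained in this way from any finite number of members
of $\cl F$ and shared randomness, and $\Wc(\cl F)$ for its closure. Since
statistics are never observed exactly, an experiment can rule out the resource
$\cl F$ only by producing a box outside $\Wc(\cl F)$.

For no-signalling boxes, passing to the closure changes the picture completely.
The Popescu--Rohrlich box simulates all boxes with binary outputs \cite{BP}, but
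no finite family simulates all no-signalling boxes exactly \cite{Dupuis}.
Nevertheless, the Popescu--Rohrlich box simulates every bipartite no-signalling
box to any prescribed accuracy \cite{FW}, and is in this sense a unit of
non-locality. For quantum boxes, Graham and Hoza \cite{GH} proved that no
finite dimensional quantum box with finite alphabets simulates all quantum
boxes exactly, not even those arising from a maximally entangled pair of qubits.
Their lower bound on the error tends to zero as the number of copies grows, and
so leaves open whether quantum non-locality has a unit in the approximate sense.

A related problem concerns dimension. Let $\cl D_d$ be the family of boxes of
local dimension at most $d$. Cong, Cai, Bancal and Scarani \cite{Cong} observed
that some standard dimension witnesses are violated by measuring qubits in
sequence. They therefore defined the \emph{irreducible dimension} of a box $p$
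as the least $d$ with $p\in\cl W(\cl D_d)$. A witness of irreducible dimension
is a Bell inequality separating two terms of the chain
\begin{equation}\label{eq_chain}
\Wc(\cl D_1)\subseteq\Wc(\cl D_2)\subseteq\Wc(\cl D_3)\subseteq\cdots .
\end{equation}
The first inclusion is strict by Bell's Theorem. A test for irreducible
dimension four, based on the certification of an entangled measurement, was
given in \cite{Cong}. Its robustness was established under the assumption that
certain measurements of one party factorise over two given subsystems, and the
problem of robust certification without such assumptions was left open.
Subsequent work has treated trusted devices \cite{Kraft}, prepare-and-measure
experiments \cite{Aguilar} and trusted quantum inputs \cite{Guo}. To our
knowledge, it had not been excluded that $\Wc(\cl D_2)$ contains every finite
dimensional quantum box.

The difficulty in both problems is that the number of boxes is unbounded, and
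few quantities are known to be controlled under wirings. The maximal
correlation and the hypercontractivity ribbon are monotone \cite{BG}, but they
give no information about resources that include a perfectly shared random bit.

We solve both problems here. In Theorem \ref{th_dim} we show that every
inclusion in (\ref{eq_chain}) is strict, with no assumption on the devices.
The separating boxes are explicit. They also show that the boxes of a fixed
Bell scenario, of whatever dimension, never generate all quantum boxes
(Corollary \ref{c_scen}). For finite families the failure occurs already with
two inputs and two outputs: a box with $n$ inputs and $k$ outputs approximately
simulates at most $n(k-1)$ of the tilted CHSH boxes (Theorem \ref{th_unit}), and
none of the latter approximately simulates another (Theorem \ref{th_tilt}).
The resources may be commuting operator boxes, and the two parties may use them
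in different, adaptively chosen, orders.

The argument can be outlined as follows. A self-test of a partially entangled
state determines ratios of Schmidt coefficients. In operator algebraic terms,
it forces an observable to have frequencies $\pm\omega$ for the modular group.
On a tensor product, a frequency is a sum $a_1+\dots+a_N$ of frequencies of the
factors. Now the statistics of a wiring do not change if any one of the systems
is replaced by its complex conjugate, while this operation changes the sign of
the corresponding $a_i$. Thus $|\pm a_1\pm\dots\pm a_N|$ is close to $\omega$
for most choices of signs, which forces one $a_i$ to be close to $\pm\omega$
and the rest to be negligible. Finally, the multiplication rule for matrix
units shows that all frequencies of the target come from the same factor.

Several ingredients are known. Our test applies the tilted CHSH self-test
\cite{AMP, Bamps} to two-dimensional blocks, as in \cite{CGS}, and its analysis
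uses a sum of squares of the kind developed in \cite{BSB}. The invisibility of
complex conjugation is familiar in self-testing \cite{MM}, and its interplay
with independent sources underlies \cite{Renou}. Lemma \ref{l_FKN} is a form of
the Friedgut--Kalai--Naor Theorem \cite{FKN}. The new step is the localisation
of modular frequencies in Section \ref{s_loc}.

The paper is arranged as follows. Section \ref{s_prel} contains the definitions
and the facts from modular theory that we use. In Section \ref{s_sources} we
pass from wirings to separable measurements on tensor products, and build
complex conjugation into the factors. The target boxes are defined and analysed
in Section \ref{s_rigid}. Section \ref{s_loc} contains the localisation
theorem, from which the main results are deduced in Section \ref{s_main}. We
close with a summary and some questions.

\smallskip

We fix some notation. We write $[N]=\{1,\dots,N\}$ and denote by
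$(\delta_j)_{j\in[D]}$ the standard basis of $\bb C^D$. Inner products are linear
in the first variable, and $\xi\eta^*$ is the operator
$\zeta\mapsto\sca{\zeta,\eta}\xi$. A POVM is a finite family of positive
operators, called effects, with sum $1$. The commutant of a von Neumann algebra
$\cl M$ is denoted by $\cl M'$, and the indicator function of a set $I$ by
$\chi_I$.

\section{Preliminaries}\label{s_prel}

A \emph{scenario} consists of finite sets of inputs for two parties, Alice and
Bob, and a finite set of outputs for each input. A \emph{box} is a no-signalling
family of probability distributions $p(a,b|x,y)$ in some scenario. If Alice's
input $x$ has $k_x$ outputs, we call
$$|p|=\sum_x (k_x-1)$$
the \emph{size} of $p$. Closures of classes of boxes are taken separately in
each scenario.

A \emph{model} of $p$ consists of a unit vector $\Omega$ in a Hilbert space and
POVM's $(E_{x,a})_a$ and $(F_{y,b})_b$, such that each $E_{x,a}$ commutes with
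each $F_{y,b}$ and
$$p(a,b|x,y)=\sca{E_{x,a}F_{y,b}\Omega,\Omega}.$$
It is \emph{projective} if all effects are projections. We let $\Cqc$ be the
class of boxes that have a model. The subclass $\cl D_d$ consists of the boxes
obtained by applying local POVM's to a pure or mixed state on
$\bb C^d\otimes\bb C^d$. We write $\cl E$ for the class of boxes obtained by
applying local POVM's to a maximally entangled state of some finite dimension.

Let $p_1,\dots,p_N$ be boxes. In a \emph{deterministic wiring}, Alice has a
decision tree for each of her inputs $x$. At each internal node she selects a
box that she has not yet used and an input for it, and branches according to the
output. We may assume that every box is used on every branch. A leaf $s$ then
records an input $x_i(s)$ and an output $a_i(s)$ for each $i\in[N]$, and is
labelled by a final output. Let $L_{x,a}$ be the set of leaves of the tree for
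$x$ with label $a$, and define $L'_{y,b}$ in the same way for Bob. The resulting
box is
\begin{equation}\label{eq_wiring}
p(a,b|x,y)=\sum_{s\in L_{x,a}}\ \sum_{t\in L'_{y,b}}\ \prod_{i=1}^N
p_i\big(a_i(s),b_i(t)\,|\,x_i(s),y_i(t)\big).
\end{equation}
The class $\cl W(\cl F)$ consists of the convex combinations of the boxes
(\ref{eq_wiring}), where $N$ is arbitrary and $p_1,\dots,p_N\in\cl F$, with
repetitions allowed. Its closure $\Wc(\cl F)$ is compact and convex in each
scenario, and hence accounts for arbitrary shared and private randomness.

Let $\cl M$ be a von Neumann algebra with a cyclic and separating unit vector
$\Omega$. We denote the modular operator by $\Delta$ and the modular conjugation
by $J$, and set $K=\log\Delta$. We use the following facts from
Tomita--Takesaki theory \cite{Takesaki}. The map $J$ is an antiunitary
involution, $J\Omega=\Delta\Omega=\Omega$, and
\begin{equation}\label{eq_tomita}
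\Delta^{1/2}A\Omega=JA^*\Omega,\qquad \Delta^{-1/2}B\Omega=JB^*\Omega,
\qquad A\in\cl M,\ B\in\cl M'.
\end{equation}
Further, $J\cl MJ=\cl M'$, $J\Delta J=\Delta^{-1}$, and
$\Delta^{it}\cl M\Delta^{-it}=\cl M$ for $t\in\bb R$. In particular, the
spectrum of $K$ is symmetric about zero. The modular operator of
$(\cl M',\Omega)$ is $\Delta^{-1}$, and modular operators are compatible with
finite direct sums and tensor products. If $\cl M=M_r\otimes 1$ and
$\Omega=\sum_{j=1}^r\sqrt{\rho_j}\,\delta_j\otimes\delta_j$ with all $\rho_j>0$,
then
\begin{equation}\label{eq_matrix}
K(\delta_k\otimes\delta_j)=\log(\rho_k/\rho_j)\,\delta_k\otimes\delta_j.
\end{equation}

A model is \emph{standard} if it comes with a von Neumann algebra $\cl M$, for
which $\Omega$ is cyclic and separating, such that $E_{x,a}\in\cl M$ and
$F_{y,b}\in\cl M'$.

\begin{lemma}\label{l_standard}
Every $p\in\Cqc$ has a standard model.
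\end{lemma}

\begin{proof}
Take a model of $p$, and let $\cl M$ be the von Neumann algebra generated by
Alice's effects. The projection onto $\overline{\cl M\Omega}$ lies in $\cl M'$.
Compressing all operators to this subspace gives a model of $p$ in which
$\Omega$ is cyclic for $\cl M$. In the new model, let $Q\in\cl M$ be the
projection onto $\overline{\cl M'\Omega}$, and compress again. We obtain a model
of $p$ with Alice's effects in $Q\cl MQ$ and Bob's effects in its commutant
$\cl M'Q$. The vector $\Omega$ is cyclic for both algebras.
\end{proof}

\section{Sources and separable models}\label{s_sources}

In this section we replace wirings by a larger class of operations, in which
the order of the measurements no longer appears. We then show that the
underlying systems can be assumed to have a sign symmetry.

\begin{definition}
A \emph{source} is a triple $\fr s=(\cl M,\Omega,\cl S)$, where $\cl M$ is a von
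Neumann algebra with a cyclic and separating unit vector $\Omega$, and
$\cl S\subseteq\cl M$ is a finite dimensional operator system (a selfadjoint
subspace containing $1$). We set
$$\Lambda(\fr s)={\rm sp}(K)\cap(0,\infty),\qquad
V(\fr s)=\Delta^{1/4}\cl S\Omega,$$
and define the \emph{rank} of $\fr s$ by
$$r(\fr s)=\min\{|\Lambda(\fr s)|,\ \dim\cl S-1\}.$$
The source is \emph{tracial} if $K=0$. It \emph{realises} a box $p$ if $p$ has a
model with vector $\Omega$, Alice's effects in $\cl S$ and Bob's effects in
$\cl M'$.
\end{definition}

\begin{definition}
Let $\fr S$ be a family of sources, and let $\fr s_i=(\cl M_i,\Omega_i,\cl S_i)$,
$i\in[N]$, be sources each of which belongs to $\fr S$ or is tracial. A model
with vector $\Omega_1\otimes\dots\otimes\Omega_N$ is \emph{separable over
$\fr S$} if
\begin{enumerate}
\item each effect of Alice is a finite sum of operators
$A_1\otimes\dots\otimes A_N$ with $A_i\in\cl S_i$ positive;
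\item each effect of Bob is a finite sum of operators
$B_1\otimes\dots\otimes B_N$ with $B_i\in\cl M_i'$ positive.
\end{enumerate}
The class of boxes that have such a model, for some $N$, is denoted by
$\Sep(\fr S)$.
\end{definition}

A separable model is standard, with
$\cl M=\cl M_1\bar\otimes\cdots\bar\otimes\cl M_N$.

\begin{proposition}\label{p_sources}
The following hold.
\begin{itemize}
\item[(i)] Every $p\in\Cqc$ is realised by a source of rank at most $|p|$.
\item[(ii)] Every $p\in\cl D_d$ is realised by a source of rank at most
$\binom d2$, and every $p\in\cl E$ by a tracial source.
\item[(iii)] If each member of $\cl F$ is realised by a source that belongs to
$\fr S$ or is tracial, then $\cl W(\cl F)\subseteq\Sep(\fr S)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Use Lemma \ref{l_standard}, and let $\cl S$ be the span of Alice's effects.

(ii) Purify the state, giving the purifying system to Bob, and compress the
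effects to the supports of the two reduced states. We are then in the situation
of (\ref{eq_matrix}) with $r\leq d$, so $K$ has at most $\binom d2$ positive
eigenvalues. For a maximally entangled state, (\ref{eq_matrix}) gives $K=0$.

(iii) Given a deterministic wiring, and effects $E^{(i)}_{x,a}$, $F^{(i)}_{y,b}$
realising $p_i$, let
$$E_{x,a}=\sum_{s\in L_{x,a}}\bigotimes_{i=1}^N E^{(i)}_{x_i(s),a_i(s)},\qquad
F_{y,b}=\sum_{t\in L'_{y,b}}\bigotimes_{i=1}^N F^{(i)}_{y_i(t),b_i(t)}.$$
Summing from the leaves of a tree towards its root shows that these are POVM's.
They form a separable model of the box (\ref{eq_wiring}). It remains to see that
$\Sep(\fr S)$ is convex. Given $m$ separable models and positive weights
$\lambda_1,\dots,\lambda_m$ with sum one, tensor the models together and adjoin
the tracial source in which $\cl M=\cl M'=\cl S$ is the diagonal algebra on
$\bb C^m$ and $\Omega=(\sqrt{\lambda_l})_{l\in[m]}$. For each input and output,
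take the sum over $l$ of $\delta_l\delta_l^*$ tensored with the corresponding
effect of the $l$-th model. This is a separable model of the convex combination.
\end{proof}

We call a source $\fr s$ \emph{symmetric} if there is a unitary $\Phi$ such that
$\Phi K\Phi^*=-K$ and $\Phi v=v$ for all $v\in V(\fr s)$. Tracial sources are
symmetric, with $\Phi=1$.

\begin{proposition}\label{p_symm}
To every source $\fr s$ one can associate a symmetric source $\tilde{\fr s}$,
with $\Lambda(\tilde{\fr s})=\Lambda(\fr s)$ and $r(\tilde{\fr s})=r(\fr s)$, in
such a way that
$$\Sep(\fr S)\subseteq\Sep(\{\tilde{\fr s}:\fr s\in\fr S\})$$
for every family $\fr S$.
\end{proposition}

\begin{proof}
Let $\fr s=(\cl M,\Omega,\cl S)$ act on $\cl H$. On $\cl H\oplus\cl H$, set
$\tilde{\cl M}=\cl M\oplus\cl M'$ and
$\tilde\Omega=2^{-1/2}(\Omega\oplus\Omega)$. Then
$\tilde{\cl M}'=\cl M'\oplus\cl M$, the vector $\tilde\Omega$ is cyclic and
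separating, and $\tilde K=K\oplus(-K)$. The map
$$\theta(T)=T\oplus JT^*J$$
is linear, injective, unital and positive. It sends $\cl M$ into
$\tilde{\cl M}$ and $\cl M'$ into $\tilde{\cl M}'$. Let
$\tilde{\fr s}=(\tilde{\cl M},\tilde\Omega,\theta(\cl S))$. Since the spectrum of
$K$ is symmetric, $\Lambda$ and $r$ are unchanged, and tracial sources remain
tracial. By (\ref{eq_tomita}), for $A\in\cl S$ we have
$$\sqrt2\,\tilde\Delta^{1/4}\theta(A)\tilde\Omega
=\Delta^{1/4}A\Omega\oplus\Delta^{-1/4}JA^*\Omega
=\Delta^{1/4}A\Omega\oplus\Delta^{1/4}A\Omega.$$
Hence $\tilde{\fr s}$ is symmetric, with $\Phi$ the exchange of the two summands.

For $A\in\cl M$ and $B\in\cl M'$ we have
$\sca{JA^*B^*\Omega,\Omega}=\sca{\Omega,A^*B^*\Omega}=\sca{AB\Omega,\Omega}$, so
\begin{equation}\label{eq_same}
\sca{\theta(A)\theta(B)\tilde\Omega,\tilde\Omega}=\sca{AB\Omega,\Omega}.
\end{equation}
Given a separable model, apply $\theta_1\otimes\dots\otimes\theta_N$ to all its
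effects. This is a unital linear map on the algebraic tensor product, and it
sends elementary tensors of positive operators to elementary tensors of positive
operators. We thus obtain a separable model over the sources $\tilde{\fr s}_i$.
By (\ref{eq_same}), it gives the same box.
\end{proof}

The map $\theta$ is in general not completely positive. It is at this point that
separability of the measurements is essential.

\section{A family of rigid boxes}\label{s_rigid}

We now define the target boxes. We first derive linear relations that hold in
their projective models, and then translate approximate versions of these
relations into spectral information.

\subsection{The boxes and their projective models}

Let $D\geq2$, and let $\rho_1>\dots>\rho_D>0$ have sum one. An \emph{edge} is a
two-element subset of $[D]$. In subscripts we write $jk$ for $\{j,k\}$, and $j,k$
for an ordered pair. For $e=\{j,k\}$ with $j<k$, set
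$$\omega_e=\log\frac{\rho_j}{\rho_k},\qquad
s_e=\frac{2\sqrt{\rho_j\rho_k}}{\rho_j+\rho_k},$$
$$\sigma^z_e=\delta_j\delta_j^*-\delta_k\delta_k^*,\qquad
\sigma^x_e=\delta_j\delta_k^*+\delta_k\delta_j^*.$$
We call $\rho$ \emph{generic} if the $\binom D2$ numbers $\omega_e$ are distinct.
An example is obtained by taking $\rho_j$ proportional to $\exp(-2^j)$.

\begin{definition}\label{d_target}
The box $q_\rho$ is obtained from the vector
$\sum_j\sqrt{\rho_j}\,\delta_j\otimes\delta_j$ by the following measurements.
\begin{enumerate}
\item On input $0$, Alice measures in the basis $(\delta_j)_{j\in[D]}$. On input
$e$, she measures the observable $\sigma^x_e$, with outputs $1,-1,0$.
\item On input $(e,\pm)$, Bob measures the observable
$(\sigma_e^z\pm s_e\sigma_e^x)/\sqrt{1+s_e^2}$, with outputs $1,-1,0$.
\item If $D\geq3$, Bob has a further input $0$, on which he measures in the
orthonormal basis $\zeta_b=\delta_b-\frac2D\sum_j\delta_j$, $b\in[D]$.
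\end{enumerate}
If $D=2$, the output $0$ never occurs and is omitted. In this case we write
$q_\omega$ for $q_\rho$, where $\omega=\log(\rho_1/\rho_2)$.
\end{definition}

Thus $q_\rho\in\cl D_D$. The boxes $q_\omega$, $\omega>0$, have two inputs and two
outputs per party, and are the optimal boxes for the tilted CHSH inequalities
\cite{AMP, Bamps}.

Consider a model of an arbitrary box in the scenario of $q_\rho$. For
$e=\{j,k\}$ with $j<k$, define selfadjoint operators
$$P_j=E_{0,j},\qquad X_e=E_{e,1}-E_{e,-1},\qquad
B_{e,\pm}=F_{(e,\pm),1}-F_{(e,\pm),-1},$$
$$Z'_e=\frac{\sqrt{1+s_e^2}}{2}(B_{e,+}+B_{e,-}),\qquad
X'_e=\frac{\sqrt{1+s_e^2}}{2s_e}(B_{e,+}-B_{e,-}),$$
where the formula for $P_j$ applies to all $j\in[D]$. With
$C_e=F_{(e,+),1}+F_{(e,+),-1}$, let
$$P'_{e,j}=\tfrac12(C_e+Z'_e),\qquad P'_{e,k}=\tfrac12(C_e-Z'_e).$$
Primed operators belong to Bob, and all these operators are bounded by a constant
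depending only on $\rho$. Finally, for distinct $j,k$ in either order, let
$$u_{k,j}=P_kX_{jk}\Omega,\qquad t_{k,j}=\sqrt{\rho_k/\rho_j}.$$

\begin{proposition}\label{p_exact}
In every projective model of $q_\rho$, the following hold for all distinct
$j,k\in[D]$, where $e=\{j,k\}$:
\begin{itemize}
\item[(i)] $P_jP'_{e,j}\Omega=P_j\Omega$, and $P_lP'_{e,j}\Omega=0$ for $l\neq j$;
\item[(ii)] $X_eP'_{e,j}\Omega=u_{k,j}$ and $X_e\Omega=u_{k,j}+u_{j,k}$;
\item[(iii)] $P_kX'_e\Omega=t_{k,j}u_{k,j}$ and
$X'_e\Omega=t_{k,j}u_{k,j}+t_{j,k}u_{j,k}$;
\item[(iv)] $X_{kl}X'_{jk}\Omega=t_{k,j}u_{l,j}$ for $l\notin e$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\sca T=\sca{T\Omega,\Omega}$. If $T$ lies in the span of the products
$E_{x,a}F_{y,b}$, then $\sca T$ can be computed from Definition \ref{d_target}.
Fix $e=\{j,k\}$ with $j<k$ and drop the subscript $e$. Set
$$P=P_j+P_k,\quad Z=P_j-P_k,\quad w=\rho_j+\rho_k,\quad c=(\rho_j-\rho_k)/w,$$
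so that $c^2+s^2=1$. We prove (i)--(iii) for both orders of $j$ and $k$.

Commuting projections $R,R'$ with $\sca R=\sca{R'}=\sca{RR'}$ satisfy
$R\Omega=R'\Omega$. Taking $R\in\{P,X^2\}$ and $R'\in\{B_+^2,B_-^2\}$, we obtain
$$P\Omega=X^2\Omega=B_+^2\Omega=B_-^2\Omega.$$
Since $X^3=X$ and $B_\pm^3=B_\pm$, it follows that $XP\Omega=X\Omega$ and
$X^2Z'\Omega=Z'\Omega$. The definitions of $X'$ and $Z'$ also give
\begin{equation}\label{eq_anti}
(X'Z'+Z'X')\Omega=0,\qquad (Z'^2+s^2X'^2)\Omega=(1+s^2)P\Omega.
\end{equation}
We have $\sca{ZZ'}=w$, $\sca{Z'}=cw$ and $\sca{XX'}=sw$. Put $z=\|Z'\Omega\|^2$.
Then $\|(Z-Z')\Omega\|^2=z-w$, while (\ref{eq_anti}) yields
\begin{align*}
\|(X(1-cZ')-sX')\Omega\|^2
&=(w-2c^2w+c^2z)-2s^2w+\big((1+s^2)w-z\big)\\
&=-s^2(z-w).
\end{align*}
Hence both norms vanish. From $Z'\Omega=Z\Omega$ and $C\Omega=B_+^2\Omega=P\Omega$
we get $P'_{e,j}\Omega=P_j\Omega$ and $P'_{e,k}\Omega=P_k\Omega$, which proves (i).

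Let $v_j=XP_j\Omega$ and $v_k=XP_k\Omega$. Then $X\Omega=v_j+v_k$, and the
vanishing of the second norm gives
$$X'\Omega=\frac{1-c}{s}\,v_j+\frac{1+c}{s}\,v_k=t_{k,j}v_j+t_{j,k}v_k.$$
Note that $Z'v_j=XP_jZ\Omega=v_j$ and, similarly, $Z'v_k=-v_k$. By
(\ref{eq_anti}),
$$0=(X'Z'+Z'X')\Omega=(Z+Z')X'\Omega=t_{k,j}(Z+1)v_j+t_{j,k}(Z-1)v_k.$$
As $Z$ commutes with $Z'$, the last two summands lie in different eigenspaces of
$Z'$, and so both vanish. Thus $v_j$ lies in the range of $P_k$ and $v_k$ in the
range of $P_j$. Consequently $u_{k,j}=v_j$ and $u_{j,k}=v_k$, and (ii) and (iii)
follow.

For (iv), let $D\geq3$ and fix $b\in[D]$. Set $\eta=F_{0,b}\Omega$ and
$\tau_j=\sqrt{\rho_j}\sca{\zeta_b,\delta_j}$; these are non-zero real numbers. For
any distinct $j,k$ we have $\|P_j\eta\|^2=\tau_j^2$ and
$\sca{X_{jk}\eta,\eta}=2\tau_j\tau_k$. Applying $F_{0,b}$ to the relations above,
we see that $X_{jk}\eta=X_{jk}(P_j+P_k)\eta$ and that $X_{jk}P_j\eta$ lies in the
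range of $P_k$. Therefore ${\rm Re}\sca{X_{jk}P_j\eta,P_k\eta}=\tau_j\tau_k$, and
$$\|\tau_kX_{jk}P_j\eta-\tau_jP_k\eta\|^2
\leq\tau_k^2\tau_j^2+\tau_j^2\tau_k^2-2\tau_j^2\tau_k^2=0.$$
For distinct $j,k,l$, this gives
$$X_{kl}X_{jk}P_j\eta=\frac{\tau_j}{\tau_l}P_l\eta=X_{jl}P_j\eta.$$
Summing over $b$, we obtain $X_{kl}u_{k,j}=u_{l,j}$. On the other hand, by (i),
$$X_{kl}P_j\Omega=P'_{jk,j}X_{kl}\Omega=P'_{jk,j}X_{kl}(P_k+P_l)\Omega=0,$$
and hence $t_{j,k}X_{kl}u_{j,k}=X'_{jk}X_{kl}P_j\Omega=0$. Now (iv) follows from
the second identity in (iii).
\end{proof}

\subsection{Approximate models}\label{ss_approx}

Let $(p_n)$ be a sequence of boxes converging to $q_\rho$, and choose a model for
each $p_n$. From now on we suppress the index $n$. For two sequences of vectors,
we write $\xi\approx\eta$ if $\|\xi-\eta\|\to0$ as $n\to\infty$. This relation is
preserved by uniformly bounded sequences of operators.

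\begin{lemma}\label{l_approx}
The relations {\rm (i)--(iv)} of Proposition \ref{p_exact} hold with $\approx$ in
place of equality.
\end{lemma}

\begin{proof}
Let $\cl A$ and $\cl B$ be the universal unital C*-algebras generated by
projective measurements $(e_{x,a})_a$ and $(f_{y,b})_b$, respectively. By Boca's
Theorem \cite{Boca}, the assignment $e_{x,a}\mapsto E_{x,a}$ extends to a unital
completely positive map from $\cl A$ into the C*-algebra generated by Alice's
effects, and likewise for Bob. The two maps have commuting ranges, so there is a
unital completely positive map $\Theta_n$ on $\cl A\otimes_{\max}\cl B$ with
$\Theta_n(e_{x,a}\otimes f_{y,b})=E_{x,a}F_{y,b}$ (see also \cite{Fritz}). Let
$\phi_n=\sca{\Theta_n(\cdot)\Omega,\Omega}$.

In each of the relations, the difference of the two sides is $\Theta_n(L)\Omega$,
for a fixed $L$ in the span of the elements $e_{x,a}\otimes f_{y,b}$. By the
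Schwarz inequality, $\|\Theta_n(L)\Omega\|^2\leq\phi_n(L^*L)$. If $\phi$ is a
weak* cluster point of $(\phi_n)$, its GNS representation is a projective model
of $q_\rho$, so $\phi(L^*L)=0$ by Proposition \ref{p_exact}. By compactness of the
state space, $\phi_n(L^*L)\to0$.
\end{proof}

\begin{proposition}\label{p_modular}
Suppose that the models are standard, and let $\xi_e=\Delta^{1/4}X_e\Omega$. For
every edge $e=\{j,k\}$,
\begin{itemize}
\item[(a)] $\xi_e\approx t_{k,j}^{1/2}u_{k,j}+t_{j,k}^{1/2}u_{j,k}$;
\item[(b)] $\xi_e$ lies in the domain of $K$, and $(|K|-\omega_e)\xi_e\approx0$;
\item[(c)] there are bounded continuous functions $h$ and $h'$, independent of
$n$, such that $X_e\Omega\approx h(K)\xi_e$ and $X'_e\Omega\approx h'(K)\xi_e$;
\item[(d)] $\liminf_n\|\xi_e\|>0$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the relations (i)--(iii) in the form given by Lemma \ref{l_approx}. Summing
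the relations in (i) gives $P'_{e,j}\Omega\approx P_j\Omega$. Hence
$u_{k,j}\approx X_eP_j\Omega$ and $u_{j,k}\approx X_eP_k\Omega$. By (i) again,
$P'_{e,k}u_{k,j}\approx0$ and $P'_{e,k}u_{j,k}\approx u_{j,k}$. Set
$$T=P_kX_e\in\cl M,\qquad T'=t_{j,k}X'_eP'_{e,k}\in\cl M',\qquad
\lambda=\rho_k/\rho_j.$$
Then
$$T\Omega=u_{k,j}\approx T'\Omega,\qquad T^*\Omega\approx u_{j,k},\qquad
T'^*\Omega\approx t_{j,k}^2u_{j,k}=\lambda^{-1}u_{j,k}.$$
Applying $J$ to the relation $T^*\Omega\approx\lambda T'^*\Omega$ and using
(\ref{eq_tomita}), we get
$\Delta^{1/2}T\Omega\approx\lambda\Delta^{-1/2}T'\Omega$. Now apply the contraction
$\Delta^{1/2}(1+\Delta)^{-1}$. Since $T'\Omega\approx T\Omega$, the result is
$$(\Delta-\lambda)(1+\Delta)^{-1}u_{k,j}\approx0.$$
The function $|e^s-\lambda|/(1+e^s)$ is bounded away from zero outside every
neighbourhood of $\log\lambda$, and $\|u_{k,j}\|\leq1$. Thus
\begin{equation}\label{eq_eigen}
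g(K)u_{k,j}\approx g(\log\lambda)u_{k,j}
\end{equation}
for every bounded continuous $g$. The same holds with $j$ and $k$ exchanged, and so
\begin{equation}\label{eq_gK}
g(K)X_e\Omega\approx g(\log\lambda)u_{k,j}+g(-\log\lambda)u_{j,k}.
\end{equation}

Relation (\ref{eq_gK}) extends to all continuous $g$ with
$g(s)/(1+e^{s/2})\to0$ as $|s|\to\infty$. Indeed,
$\|(1+\Delta^{1/2})X_e\Omega\|\leq2$ by (\ref{eq_tomita}), and for each
$\epsilon>0$ there is a compactly supported continuous $g_0$, agreeing with $g$ at
$\pm\log\lambda$, such that $|g(s)-g_0(s)|\leq\epsilon(1+e^{s/2})$ for all $s$.
The choices $g(s)=e^{s/4}$ and $g(s)=(|s|-\omega_e)e^{s/4}$ give (a) and (b).

Since $\log\lambda\neq0$, the values of $h$ and $h'$ at $\pm\log\lambda$ can be
prescribed arbitrarily. Hence (c) follows from (a), (\ref{eq_eigen}), (ii) and
(iii). Finally, $\sca{X_e\Omega,X'_e\Omega}\to2\sqrt{\rho_j\rho_k}>0$, so (c)
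implies (d).
\end{proof}

\section{Localisation of frequencies}\label{s_loc}

Throughout this section, $\fr S$ is a family of symmetric sources, and
$p_n\to q_\rho$ is a sequence of boxes with separable models over $\fr S$. We keep
the conventions of Subsection \ref{ss_approx}. The number $N$ of factors, the
sources $\fr s_i$ and all subsets of $[N]$ may depend on $n$. We show first that
each frequency $\omega_e$ is contributed by one factor, and then that different
frequencies are contributed by the same factors.

\subsection{A single frequency}

For $a\in\bb R^N$, let $\iota(a)$ be the least index $i$ for which $|a_i|$ is
maximal. The next lemma is a version of the theorem of \cite{FKN}. We include the
usual hypercontractive proof (see \cite{ODonnell}).

\begin{lemma}\label{l_FKN}
Let $a\in\bb R^N$ and $\omega>0$, and let $\varepsilon_1,\dots,\varepsilon_N$ be
independent uniform signs. Then
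$$(|a_{\iota(a)}|-\omega)^2+\sum_{i\neq\iota(a)}a_i^2
\ \leq\ 1405\ \bb E\Big(\Big|\sum_{i=1}^N\varepsilon_ia_i\Big|-\omega\Big)^2.$$
\end{lemma}

\begin{proof}
We may assume that $a\neq0$. Let $L=\sum_i\varepsilon_ia_i$,
$\sigma=\|L\|_2$, $\tau=(\sigma^2-a_{\iota(a)}^2)^{1/2}$ and
$\eta=\||L|-\omega\|_2$. The triangle inequality gives $|\sigma-\omega|\leq\eta$,
and hence $\||L|-\sigma\|_2\leq2\eta$. The polynomial
$$Q=L^2-\sigma^2=(|L|-\sigma)(|L|+\sigma)$$
has degree at most two in the signs, and satisfies
$$\|Q\|_1\leq4\sigma\eta,\qquad
\|Q\|_2^2=2\Big(\sigma^4-\sum_ia_i^4\Big)\geq2\sigma^2\tau^2.$$
Bonami's inequality \cite[Chapter 9]{ODonnell} gives $\|Q\|_4\leq3\|Q\|_2$, and
H\"older's inequality gives $\|Q\|_2\leq\|Q\|_1^{1/3}\|Q\|_4^{2/3}$. Thus
$\|Q\|_2\leq9\|Q\|_1$, and so $\tau\leq26\eta$. Finally,
$\big||a_{\iota(a)}|-\omega\big|\leq\tau+\eta\leq27\eta$.
\end{proof}

Let $K_i$ be the logarithm of the modular operator of $\fr s_i$, acting on the
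$i$-th tensor factor. The operators $K_i$ commute strongly. For $I\subseteq[N]$,
let $K_I=\sum_{i\in I}K_i$, defined by the joint functional calculus; thus
$K=K_{[N]}$. Let $\nu_e$ be the joint spectral measure of $(K_1,\dots,K_N)$ in the
vector $\xi_e$, and set
$$\pi_e(I)=\nu_e(\{a\in\bb R^N:\iota(a)\in I\}).$$
Then $\pi_e$ is a measure on $[N]$ of total mass $\|\xi_e\|^2$.

\begin{proposition}\label{p_single}
For every edge $e$,
\begin{equation}\label{eq_single}
\int\Big((|a_{\iota(a)}|-\omega_e)^2+\sum_{i\neq\iota(a)}a_i^2\Big)\,d\nu_e(a)
\longrightarrow0.
\end{equation}
Moreover, if $\varphi$ is a fixed even Lipschitz function with $\varphi(0)=0$, then
for every sequence of sets $I\subseteq[N]$,
\begin{equation}\label{eq_filter}
\|\varphi(K_I)\xi_e\|=|\varphi(\omega_e)|\,\pi_e(I)^{1/2}+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Since $X_e\in\cl S_1\otimes\dots\otimes\cl S_N$, we have
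\begin{equation}\label{eq_inV}
\xi_e\in V(\fr s_1)\otimes\dots\otimes V(\fr s_N).
\end{equation}
The unitary $\Phi_i$ of the $i$-th source therefore fixes $\xi_e$. It reverses the
sign of $K_i$ and commutes with the other $K_l$. Hence $\nu_e$ is invariant under
all changes of sign of the coordinates, and
$$\int\bb E\Big(\Big|\sum_i\varepsilon_ia_i\Big|-\omega_e\Big)^2d\nu_e(a)
=\|(|K|-\omega_e)\xi_e\|^2.$$
The right hand side tends to zero by Proposition \ref{p_modular} (b), and Lemma
\ref{l_FKN} gives (\ref{eq_single}).

Let $R(a)=\sum_{i\in I\setminus\{\iota(a)\}}a_i$. Changes of sign do not affect
$\iota(a)$, so averaging over them gives
$$\int R(a)^2\,d\nu_e(a)=\int\sum_{i\in I\setminus\{\iota(a)\}}a_i^2\,d\nu_e(a)
\longrightarrow0.$$
If $\ell$ is a Lipschitz constant for $\varphi$, then
$$\Big|\varphi\Big(\sum_{i\in I}a_i\Big)-\varphi(\omega_e)\chi_I(\iota(a))\Big|
\leq\ell\,|R(a)|+\ell\,\big||a_{\iota(a)}|-\omega_e\big|.$$
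The right hand side tends to zero in the norm of $L^2(\nu_e)$, which proves
(\ref{eq_filter}).
\end{proof}

\subsection{Several frequencies}

The next statement is where the product relation (iv) is used.

\begin{proposition}\label{p_same}
Suppose that $\rho$ is generic, and let $I\subseteq[N]$ be a sequence of sets. If
$\pi_e(I)\to0$ for one edge $e$, then $\pi_e(I)\to0$ for all edges $e$.
\end{proposition}

\begin{proof}
Any two edges are linked by a chain of intersecting edges. It therefore suffices
to show, for distinct $j,k,l$, that $\pi_{kl}(I)\to0$ implies $\pi_{jl}(I)\to0$.

Let $U_t=\exp(itK_I)$ for a fixed $t\in\bb R$. This unitary implements the modular
automorphisms on the factors in $I$ and the identity on the others. Hence it fixes
$\Omega$, normalises $\cl M$ and $\cl M'$, and commutes with all bounded functions
of $K$. By (\ref{eq_filter}) with $\varphi(s)=|s|$, we have $K_I\xi_{kl}\approx0$,
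and so $U_t\xi_{kl}\approx\xi_{kl}$. By Proposition \ref{p_modular} (c),
$$U_tX_{kl}\Omega\approx X_{kl}\Omega,\qquad U_tX'_{kl}\Omega\approx X'_{kl}\Omega.$$
Since $U_tX'_{jk}U_t^*$ belongs to $\cl M'$,
$$U_tX_{kl}X'_{jk}\Omega=(U_tX'_{jk}U_t^*)U_tX_{kl}\Omega
\approx(U_tX'_{jk}U_t^*)X_{kl}\Omega=X_{kl}U_tX'_{jk}\Omega.$$
In the same way, $U_tX_{jk}X'_{kl}\Omega\approx X'_{kl}U_tX_{jk}\Omega$. Using (iv)
for the triples $(j,k,l)$ and $(l,k,j)$, we conclude that
\begin{equation}\label{eq_move}
\begin{aligned}
t_{k,j}\,\varphi(K_I)u_{l,j}&\approx X_{kl}\,\varphi(K_I)X'_{jk}\Omega,\\
t_{k,l}\,\varphi(K_I)u_{j,l}&\approx X'_{kl}\,\varphi(K_I)X_{jk}\Omega,
\end{aligned}
\end{equation}
whenever $\varphi$ is a fixed finite linear combination of the functions
$s\mapsto e^{its}$.

Choose $\alpha>0$ with $\alpha\omega_e<\pi$ for all $e$, and take
$$\varphi(s)=(\cos\alpha s-1)(\cos\alpha s-\cos\alpha\omega_{jk}).$$
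This function is even and Lipschitz, and vanishes at $0$ and at $\omega_{jk}$. By
genericity, $\varphi(\omega_{jl})\neq0$. By (\ref{eq_filter}),
$\varphi(K_I)\xi_{jk}\approx0$. Proposition \ref{p_modular} (c) now shows that both
right hand sides in (\ref{eq_move}) tend to zero, and Proposition
\ref{p_modular} (a) gives $\varphi(K_I)\xi_{jl}\approx0$. A final application of
(\ref{eq_filter}) yields $\pi_{jl}(I)\to0$.
\end{proof}

\subsection{The frequencies carried by a source}

Fix a set $\Gamma\subseteq(0,\infty)$ with $m<\infty$ elements. Fix also
$\gamma>0$ such that the intervals $[0,\gamma]$ and
$[\omega-\gamma,\omega+\gamma]$, $\omega\in\Gamma$, are pairwise disjoint. Neither
$\Gamma$ nor $\gamma$ depends on $n$. For a source $\fr s$, with
$K_{\fr s}$ the logarithm of its modular operator, define projections
$$G_0=\chi_{[0,\gamma]}(|K_{\fr s}|),\qquad
G_\omega=\chi_{[\omega-\gamma,\omega+\gamma]}(|K_{\fr s}|),\qquad
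R_\omega=1-G_0-G_\omega.$$
We say that $\fr s$ \emph{carries} $\omega\in\Gamma$ if there is $v\in V(\fr s)$
with
$$\sqrt m\,\|R_\omega v\|<\|G_\omega v\|.$$

\begin{lemma}\label{l_count}
If $\fr s$ carries $\omega$, then $\Lambda(\fr s)$ meets
$[\omega-\gamma,\omega+\gamma]$. A source $\fr s$ carries at most $r(\fr s)$
elements of $\Gamma$.
\end{lemma}

\begin{proof}
If $\fr s=(\cl M,\Omega,\cl S)$ carries $\omega$, then $G_\omega\neq0$. This proves
the first claim, and shows that the set $\Gamma_0$ of carried elements has at most
$|\Lambda(\fr s)|$ members.

For $\omega\in\Gamma_0$, choose $v_\omega\in V(\fr s)$ with
$\|G_\omega v_\omega\|=1$ and $\|R_\omega v_\omega\|<m^{-1/2}$. The vectors
$G_\omega v_\omega$ are orthonormal. Hence, for every non-zero family of scalars
$c=(c_\omega)_{\omega\in\Gamma_0}$,
$$\Big\|\sum_\omega c_\omega(1-G_0)v_\omega\Big\|
\geq\|c\|_2-\sum_\omega|c_\omega|\,\|R_\omega v_\omega\|
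>\|c\|_2-m^{-1/2}\|c\|_1\geq0.$$
Thus $|\Gamma_0|\leq\dim\,(1-G_0)V(\fr s)$. The latter is at most $\dim\cl S-1$,
because $\Omega\in V(\fr s)$ and $G_0\Omega=\Omega$.
\end{proof}

\begin{theorem}\label{th_loc}
Let $\rho$ be generic, and suppose that $\Gamma$ contains all the numbers
$\omega_e$. If $\fr S$ is a family of symmetric sources and $q_\rho$ lies in the
closure of $\Sep(\fr S)$, then a single source in $\fr S$ carries $\omega_e$ for
every edge $e$.
\end{theorem}

\begin{proof}
Take a sequence of separable models as above. Fix an edge $e$, write
$\omega=\omega_e$, and let $I_e$ be the set of those $i\in[N]$ for which $\fr s_i$
does not carry $\omega$. We claim that $\pi_e(I_e)\to0$.

For $i\in[N]$, let $Y_i$ be the set of those $a\in\bb R^N$ for which $i$ is the
only index with $|a_i|>\gamma$. These sets are pairwise disjoint, and $\iota=i$ on
$Y_i$. Set
$$Y_i^0=\{a\in Y_i:\big||a_i|-\omega\big|\leq\gamma\},\qquad
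Y=\bb R^N\setminus\bigcup_iY_i^0.$$
The integrand in (\ref{eq_single}) exceeds $\gamma^2$ on $Y$, so $\nu_e(Y)\to0$.

We mark the projections of the $i$-th source with a superscript, and let
$\eta_i=\big(\prod_{l\neq i}G_0^{(l)}\big)\xi_e$. Then
$$\|G_\omega^{(i)}\eta_i\|^2=\nu_e(Y_i^0),\qquad
\|R_\omega^{(i)}\eta_i\|^2=\nu_e(Y_i\setminus Y_i^0).$$
Expand $\eta_i$ in an orthonormal basis of the tensor product of the factors other
than the $i$-th. By (\ref{eq_inV}), all coefficients $v$ belong to $V(\fr s_i)$. If
$i\in I_e$, each of them satisfies $\|G_\omega v\|^2\leq m\|R_\omega v\|^2$, and
summation gives $\nu_e(Y_i^0)\leq m\,\nu_e(Y_i\setminus Y_i^0)$. The sets
$Y_i\setminus Y_i^0$ are disjoint subsets of $Y$. Therefore
$$\pi_e(I_e)\leq\nu_e(Y)+\sum_{i\in I_e}\nu_e(Y_i^0)\leq(1+m)\,\nu_e(Y)
\longrightarrow0,$$
as claimed.

Now fix an edge $f$. By Proposition \ref{p_same}, $\pi_f(I_e)\to0$ for every $e$,
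and hence $\pi_f(\bigcup_eI_e)\to0$. On the other hand,
$\liminf_n\pi_f([N])>0$ by Proposition \ref{p_modular} (d). For large $n$ there is
thus an index $i\notin\bigcup_eI_e$, and $\fr s_i$ carries every $\omega_e$. By
Lemma \ref{l_count}, $\fr s_i$ is not tracial, so it belongs to $\fr S$.
\end{proof}

\section{Irreducible dimension and units of non-locality}\label{s_main}

We return to wirings and draw the consequences of Theorem \ref{th_loc}. For
$D\geq2$, let
$$\cl F_D=\cl D_{D-1}\ \cup\ \cl E\ \cup\
\Big\{p\in\Cqc:|p|<\binom D2\Big\}.$$

\begin{theorem}\label{th_dim}
Let $D\geq2$, and let $\rho=(\rho_1,\dots,\rho_D)$ be generic. Then
$q_\rho\in\cl D_D$, but $q_\rho\notin\Wc(\cl F_D)$. Consequently, there exist a
real linear functional $\beta$ and $\epsilon>0$ such that
$$\beta(p)\leq\beta(q_\rho)-\epsilon$$
for every $p\in\cl W(\cl F_D)$ in the scenario of $q_\rho$. In particular, $q_\rho$
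has irreducible dimension $D$, and all inclusions in (\ref{eq_chain}) are strict.
\end{theorem}

\begin{proof}
By Propositions \ref{p_sources} and \ref{p_symm}, we have
$\cl W(\cl F_D)\subseteq\Sep(\fr S)$ for a family $\fr S$ of symmetric sources of
rank less than $\binom D2$. Let $\Gamma$ be the set of the $\binom D2$ numbers
$\omega_e$. If $q_\rho\in\Wc(\cl F_D)$, then by Theorem \ref{th_loc} some source in
$\fr S$ carries all of $\Gamma$, contrary to Lemma \ref{l_count}. The functional
$\beta$ is obtained by separating $q_\rho$ from the compact convex set of boxes in
$\Wc(\cl F_D)$ with the same scenario.
\end{proof}

\begin{corollary}\label{c_scen}
For all $n$ and $k$ there is a finite dimensional quantum box that cannot be
approximated by wirings of commuting operator boxes in which Alice has at most $n$
inputs, each with at most $k$ outputs.
\end{corollary}

\begin{proof}
Apply Theorem \ref{th_dim} with $\binom D2>n(k-1)$.
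\end{proof}

\begin{remark}
The proof of Theorem \ref{th_dim} applies to all separable models over sources of
rank less than $\binom D2$. Thus, if the parties share any number of pure states of
Schmidt rank less than $D$, they cannot approximate $q_\rho$ by measurements that
are separable across these systems. This includes finite protocols in which a party
measures a system weakly and returns to it later.
\end{remark}

For finite families, the target can be taken in the smallest non-trivial scenario.

\begin{theorem}\label{th_unit}
Let $p_1,\dots,p_k\in\Cqc$. There are at most $|p_1|+\dots+|p_k|$ values of
$\omega>0$ for which
$$q_\omega\in\Wc(\{p_1,\dots,p_k\}\cup\cl E).$$
In particular, no finite family of commuting operator boxes approximately
simulates all two-qubit boxes with two inputs and two outputs per party.
\end{theorem}

\begin{proof}
By Propositions \ref{p_sources} and \ref{p_symm}, all the wirings in question lie
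in $\Sep(\{\fr s_1,\dots,\fr s_k\})$, where $\fr s_i$ is symmetric and
$r(\fr s_i)\leq|p_i|$. Let $\Gamma$ be a finite set of values with the stated
property, and fix a corresponding $\gamma$. By Theorem \ref{th_loc}, applied to
each $q_\omega$ with $\omega\in\Gamma$, every element of $\Gamma$ is carried by one
of $\fr s_1,\dots,\fr s_k$. Lemma \ref{l_count} gives
$|\Gamma|\leq\sum_ir(\fr s_i)$.
\end{proof}

Among the boxes $q_\omega$ themselves, approximate simulation can be described
completely.

\begin{theorem}\label{th_tilt}
Let $L\subseteq(0,\infty)$ and $\omega>0$. The following are equivalent:
\begin{itemize}
\item[(i)] $q_\omega\in\Wc(\{q_{\omega'}:\omega'\in L\}\cup\cl E)$;
\item[(ii)] $\omega$ belongs to the closure of $L$.
\end{itemize}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i) The box $q_\omega$ depends continuously on $\omega$.

(i)$\Rightarrow$(ii) By (\ref{eq_matrix}), the box $q_{\omega'}$ is realised by a
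source with $\Lambda=\{\omega'\}$, and Proposition \ref{p_symm} preserves
$\Lambda$. Take $\Gamma=\{\omega\}$ and any $\gamma\in(0,\omega/2)$. By Proposition
\ref{p_sources}, Theorem \ref{th_loc} and Lemma \ref{l_count}, the set $L$ meets
$[\omega-\gamma,\omega+\gamma]$.
\end{proof}

\section{Summary and outlook}

Separable measurements cannot add the modular frequencies of different systems to
produce a self-tested one, nor can they assemble the frequencies of the box
$q_\rho$ from several systems. A system of bounded dimension, or a box of bounded
size, carries boundedly many frequencies. It follows that irreducible dimension can
be certified robustly, from the statistics alone, in every dimension, and that
quantum non-locality has no unit even for approximate simulation.

The method has three limitations. It proves the existence of the inequality in
Theorem \ref{th_dim}, but we have not computed its coefficients or the gap
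$\epsilon$. It says nothing about targets that arise from maximally entangled
states, whose modular operator is trivial; in particular, Theorem \ref{th_unit}
does not contain the result of \cite{GH} on exact simulation of such targets.
Finally, it does not apply when entangling operations between the systems of one
party are allowed.

\section{Questions}

The first two questions concern the case of trivial modular spectrum, where a
different obstruction would be needed.

\begin{question}
Is there a finite family $\cl F\subseteq\Cqc$ such that $\Wc(\cl F)$ contains all
boxes obtained from a maximally entangled pair of qubits?
\end{question}

\begin{question}
Is there a $d$ such that $\cl E\subseteq\Wc(\cl D_d)$?
\end{question}

The last question is the one most relevant to experiments.

\begin{question}
How large can the distance from a box in $\cl D_D$ to $\Wc(\cl D_{D-1})$ be? In
particular, how much noise can a witness of irreducible dimension three tolerate?
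\end{question}

\end{document}
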